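\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathcal{S}}
\DeclareMathOperator{\dimH}{dim_H}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Information Bounds for Distances and Projections via a Copy Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cholak, Cs\"ornyei, N. Lutz, P. Lutz, Mayordomo, and Stull bounded the Kolmogorov complexity of a distance or an orthogonal projection from below by half the complexity of the underlying point. We derive both bounds from one short argument, in which a line or circle through the point is replaced by an independent copy. Their distance bound is false as printed, so we give a counterexample and prove it under either of two corrected hypotheses. By copying the point instead of the curve, we also reprove their lower bound $\frac34\dimH E$ for the pinned distance sets of a planar analytic set $E$ of dimension at most one. This proof does not use the sharp Furstenberg set estimate.
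\end{abstract}

\maketitle

\section{Introduction}

The point-to-set principle of J. Lutz and N. Lutz~\cite{LutLut18} turns lower bounds on the Kolmogorov complexity of points into lower bounds on the Hausdorff dimension of sets. Cholak, Cs\"ornyei, N. Lutz, P. Lutz, Mayordomo, and Stull~\cite{CCLLMS} used it to study distances and orthogonal projections in the plane. The purpose of this paper is to give simpler proofs of their theorems.

Their first result says that if $x,y\in\R^2$ are nearly independent and the direction $e_{y,x}$ from $y$ to $x$ is not too simple, then
\begin{equation}\label{eq:intro1}
K^y_r(|x-y|)\geq \frac{K_r(x)}{2}-\varepsilon r.
\end{equation}
Here $K_r$ is complexity at precision $2^{-r}$, and a superscript denotes an oracle. The hypothesis of this result needs a correction. As printed, \cite[Theorem 3]{CCLLMS} allows $y$ to be the origin and $x$ a random point of the unit circle, and then~\eqref{eq:intro1} fails. Theorem~\ref{thm:pinned} obtains the full conclusion, including its conditional form, after either of two repairs. One may measure the complexity of the direction relative to $x$ instead of $y$, or one may add a lower bound on the dimension of $y$. The application to the pinned distance sets $\Delta_yE=\{|x-y|\mid x\in E\}$ needs no correction: in Theorem~\ref{thm:pinnedclassical} we prove that
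\begin{equation}\label{eq:intro2}
\sup_{y\in E}\dimH(\Delta_yE)\geq\frac34\dimH E
\end{equation}
whenever $E\subseteq\R^2$ is analytic and $\dimH E\leq 1$.

Their second result is the analogue of~\eqref{eq:intro1} for the projection $p_ex=e\cdot x$. We prove it, under a weaker hypothesis, in Theorem~\ref{thm:orth}. It yields their extension of the exceptional set estimate of Bourgain~\cite{Bourgain10} and Oberlin~\cite{Oberlin12} to sets with optimal Hausdorff oracles, which is Theorem~\ref{thm:orthclassical} below.

We keep the starting idea of~\cite{CCLLMS}: two curves that cross at a point determine it, so one of them should carry half of its information. The difficulty is to find the second curve. In~\cite{CCLLMS} this is done by constructing large families of points and pins for which the bound fails, regularizing them, and using a Cauchy--Schwarz argument to find a surrogate for $x$ that works with two pins.

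We instead leave $x$ and its curve $\gamma$ where they are. Among the curves through $x$ that satisfy the same two complexity upper bounds as $\gamma$, we take the one that is hardest to describe. This copy crosses $\gamma$, and symmetry of information then shows that $\gamma$ carries half of the information in $x$. The oracle $y$ plays no part in this step, and a single inequality restores it afterwards. Lines and circles are treated together.

For~\eqref{eq:intro2}, the proof in~\cite{CCLLMS} also uses complexity-lowering oracles and a theorem of Cs\"ornyei and Stull~\cite{CsoStu25} that rests on the Furstenberg set estimate of Ren and Wang~\cite{RenWan23}. We replace these by making two copies of $x$ on its circle and observing that three points of a circle determine its tangents. The one deep input that remains is the radial projection theorem of Orponen, Shmerkin, and Wang~\cite{OSW24}. It is used only to choose the pair $x,y$ in Theorem~\ref{thm:pinnedclassical}, and~\cite{CCLLMS} needs it for the same purpose, through~\cite{FieStu24}. All of our complexity bounds are proved from basic properties of Kolmogorov complexity.

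Copying is an established tool in information theory. The copy lemma for Shannon entropy comes from Zhang and Yeung~\cite{ZhaYeu98} and was made explicit in~\cite{DFZ06}. Passing from a string to the set of strings with the same complexity upper bounds goes back to~\cite{HRSV00}; see also the clones of Muchnik and Romashchenko~\cite{MucRom10} and, in the present setting, \cite{CsoStu25,CsoStu26}. Lemma~\ref{lem:copy} is a version of these ideas, and our contribution is its geometric use in Lemmas~\ref{lem:half} and~\ref{lem:three}. That a second point on a level set reveals information about its direction is an idea of N. Lutz and Stull~\cite{LutStu20}, adapted to distances by Stull~\cite{Stull22c}. For planar sets of dimension greater than one, which we do not consider, see the recent preprints~\cite{OpenAI26,IosYav26}.

\section{Preliminaries}

\subsection{Kolmogorov Complexity in Discrete Domains}

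We write $K(a\mid w)$ for conditional prefix complexity and refer to~\cite{LiVit19} for the facts in this subsection. All complexities and algorithms are relative to an oracle $A\subseteq\N$, which we usually omit outside the statements of theorems.

Throughout, $r\geq2$ is an integer precision, and an \emph{object} is a finite datum encoded by $O(r)$ bits. The symbols $\lesssim$, $\gtrsim$, and $\approx$ denote relations that hold up to an additive error $O(\log r)$. Implied constants may depend on the fixed points, curves, and oracles under discussion, but never on precisions.

Symmetry of information states that, for all objects $a,b,w$,
\begin{equation}\label{eq:soi}
K(a,b\mid w)\approx K(a\mid w)+K(b\mid a,w).
\end{equation}
We say that $a$ \emph{determines} $b$ if $K(b\mid a)\approx0$. In that case $K(c\mid a)\lesssim K(c\mid b)$ for every object $c$.

If a finite set $T$ of objects can be enumerated from $a$ and $O(\log r)$ bits of advice, then
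\begin{equation}\label{eq:enum}
K(b\mid a)\lesssim\log|T|\qquad\text{for all }b\in T.
\end{equation}
In the other direction, Kraft's inequality $\sum_b2^{-K(b\mid c)}\leq1$ shows that, for every $c$, every nonempty finite set $T$ has an element $b$ with $K(b\mid c)\geq\log|T|$.

\subsection{Kolmogorov Complexity in Euclidean Spaces}

For $x\in\R^n$, let $x_r$ be the \emph{$r$-dyadic} point obtained by rounding each coordinate down to a multiple of $2^{-r}$. A direction $(\cos2\pi a,\sin2\pi a)\in\Sphere^1$ is rounded by rounding $a\in[0,1)$. For $x\neq y$, let $e_{y,x}=(x-y)/|x-y|$.

The complexity $K_r(x)$ is the minimum of $K(p)$ over rational $p$ with $|p-x|<2^{-r}$. Likewise $K_{r,s}(x\mid y)=\max_q\min_pK(p\mid q)$, over rational $p,q$ with $|p-x|<2^{-r}$ and $|q-y|<2^{-s}$. By~\cite[Section 2.3]{LutStu20},
\[
K_r(x)=K(x_r)+O(\log r)\quad\text{and}\quad K_{r,s}(x\mid y)=K(x_r\mid y_s)+O(\log(r+s)),
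\]
so we work with roundings in all proofs. Two $t$-dyadic points or directions at distance $O(2^{-t})$ determine each other. Also, for $x\in\R^2$ and $s\leq r$,
\[
K(x_r)-K(x_s)\approx K(x_r\mid x_s)\lesssim2(r-s).
\]
A point $y$ used as an oracle supplies all of its roundings.

\subsection{Hausdorff Dimension and Effective Hausdorff Dimension}

The \emph{dimension} of a point $x$ relative to an oracle $B$ is $\dim^B(x)=\liminf_rK^B_r(x)/r$. The point-to-set principle~\cite{LutLut18} is the identity
\begin{equation}\label{eq:psp}
\dimH E=\min_{B\subseteq\N}\,\sup_{x\in E}\dim^B(x),
\end{equation}
valid for all $E\subseteq\R^n$. A minimizer $B$ is a \emph{Hausdorff oracle} for $E$. By Hitchcock's correspondence principle~\cite{Hitchcock05}, if $E$ is compact and $B$ computes $E$ to any given accuracy in the Hausdorff metric, then $B$ is a Hausdorff oracle for $E$.

Following Stull~\cite{Stull22a}, we call a Hausdorff oracle $A$ for $E$ \emph{optimal} if, for all $B\subseteq\N$ and $\delta>0$, some $x\in E$ satisfies both $\dim^{A,B}(x)\geq\dimH E-\delta$ and $K_r^{A,B}(x)\geq K_r^A(x)-\delta r$ for all large $r$.

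\section{Copy Lemma}

The following lemma produces a copy $b'$ of an object $b$. The copy is no more complex than $b$, and given $a$, it behaves as if independent of a prescribed object $c$. The same holds for a chosen feature $\pi(b')$ of the copy.

\begin{lemma}\label{lem:copy}
Let $a,b,c,w$ be objects such that $a$ determines $w$. Let $S$ be a set of objects containing $b$, and let $\pi$ map $S$ to objects. Suppose that $S$ can be enumerated and $\pi$ can be computed from $a$ and $O(\log r)$ bits of advice. Then there is some $b'\in S$ such that
\begin{itemize}
\item[(i)] $K(b'\mid w)\leq K(b\mid w)$,
\item[(ii)] $K(b'\mid a,c)\gtrsim K(b\mid a)$, and
\item[(iii)] $K(\pi(b')\mid a,c)\gtrsim K(\pi(b)\mid a)$.
\end{itemize}
\end{lemma}
\begin{proof}
The finite set
\[
T=\{d\in S\mid K(d\mid w)\leq K(b\mid w)\text{ and }K(d\mid a,\pi(d))\leq K(b\mid a,\pi(b))\}
\]
contains $b$. Since $K$ is upper semicomputable, $T$ can be enumerated from $a$ once the two thresholds are added to the advice. Choose $b'\in T$ with $K(b'\mid a,c)\geq\log|T|$. Then (i) holds, and (ii) follows from~\eqref{eq:enum}. For (iii),
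\begin{align*}
K(\pi(b)\mid a)+K(b\mid a,\pi(b))&\lesssim K(b'\mid a,c)\tag{by \eqref{eq:soi} and (ii)}\\
&\lesssim K(\pi(b')\mid a,c)+K(b'\mid a,\pi(b'))\\
&\leq K(\pi(b')\mid a,c)+K(b\mid a,\pi(b)),\tag{$b'\in T$}
\end{align*}
and the term $K(b\mid a,\pi(b))$ cancels.
\end{proof}

We first apply this to lines and circles. Let $\varphi_v(p)=v\cdot p$ for a direction $v$, and let $\varphi_v(p)=|p-v|$ for a center $v$. A line or circle is a level set $\{\varphi_v=\rho\}$, with $\rho>0$ in the case of a circle. We identify it with the pair $\gamma=(v,\rho)$ and write $\gamma_r=(v_r,\rho_r)$. Its \emph{normal} at a point $p$ is $\nabla\varphi_v(p)$, which is $v$ for a line and $e_{v,p}$ for a circle.

\begin{lemma}\label{lem:half}
Let $\gamma=(v,\rho)$ be a line or circle through $x$, with normal $e$ at $x$. If $s,t\leq r$ and $K(e_t\mid x_r)\geq\log^2r$, then
\[
K(x_r\mid x_s,\gamma_r)\lesssim\frac{K(x_r\mid x_s)}{2}+t.
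\]
\end{lemma}
\begin{proof}
We may assume that $r$ is large. Let $S$ be the set of $r$-dyadic curves $\gamma'=(v',\rho')$ of the same kind as $\gamma$ such that $|\varphi_{v'}(x_r)-\rho'|<C2^{-r}$. For circles, we also require $v'$ to lie in a fixed closed rational disc that has $v$ in its interior and omits $x$. The integer constant $C$ is chosen so that $\gamma_r\in S$. Let $\pi(\gamma')$ be a $t$-dyadic direction, computed by a fixed algorithm, within $O(2^{-t})$ of the normal of $\gamma'$ at $x_r$.

Apply Lemma~\ref{lem:copy} with $a=x_r$, $b=c=\gamma_r$, and $w=x_s$. Let $\gamma'=(v',\rho')$ be the copy and $e'$ its normal at $x$. Then
\begin{equation}\label{eq:transversal}
|\det(e,e')|\geq2^{-t}.
\end{equation}
Otherwise $\pi(\gamma')$ would be within $O(2^{-t})$ of $\pm\pi(\gamma_r)$, and so determined by $(x_r,\gamma_r)$, whereas (iii) gives $K(\pi(\gamma')\mid x_r,\gamma_r)\gtrsim K(e_t\mid x_r)\geq\log^2r$.

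Consider the $r$-dyadic points $p$ that lie in the same unit square as $x$ and at distance less than $C2^{-r}$ from both $\gamma_r$ and $\gamma'$. For lines, \eqref{eq:transversal} gives $|p-x|=O(2^{t-r})$. For circles, take orthonormal coordinates with $v=(0,0)$, $v'=(D,0)$, $D>0$, $x=(\xi,\eta)$, and $p=(\xi',\eta')$. The squared distances from $p$ to $v$ and $v'$ agree with those from $x$ up to $O(2^{-r})$. Subtracting these two equations, and then substituting back, gives
\[
D|\xi-\xi'|=O(2^{-r})\quad\text{and}\quad D|\eta^2-\eta'^2|=O(2^{-r}).
\]
Since $D|\eta|=|x-v|\,|x-v'|\,|\det(e,e')|=\Omega(2^{-t})$, the point $p$ is within $O(2^{t-r})$ of $(\xi,\pm\eta)$. In both cases there are $O(2^{2t})$ such points $p$, and $x_r$ is one of them. Hence $K(x_r\mid\gamma_r,\gamma')\lesssim2t$ by~\eqref{eq:enum}. Therefore,
\begin{align*}
K(x_r\mid x_s)+2K(\gamma_r\mid x_r)&\lesssim K(x_r,\gamma_r,\gamma'\mid x_s)\tag{by \eqref{eq:soi} and (ii)}\\
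&\lesssim2K(\gamma_r\mid x_s)+2t.\tag{by (i)}
\end{align*}
The lemma follows, because~\eqref{eq:soi} gives
\[
K(\gamma_r\mid x_s)-K(\gamma_r\mid x_r)\approx K(x_r\mid x_s)-K(x_r\mid x_s,\gamma_r).\qedhere
\]
\end{proof}

Next we account for an oracle that knows $v$. It costs no more than the information it has about $x$.

\begin{lemma}\label{lem:oracle}
Let $\gamma=(v,\rho)$, $x$, and $e$ be as in Lemma~\ref{lem:half}. Let $B$ be an oracle that computes $A$ and $v$, and let $L=K(x_r)-K^B(x_r)$. Then for all $s,t\leq r$,
\begin{align}
K(v_t\mid x_r)&\gtrsim K(v_t)-L,\label{eq:pin}\\
K^B(\rho_r\mid\rho_s)&\gtrsim K(x_r\mid x_s)-K(x_r\mid x_s,\gamma_r)-L.\label{eq:oracle}
\end{align}
If moreover $K(e_t\mid x_r)\geq\log^2r$, then for all $s\in\N$,
\begin{equation}\label{eq:master}
K^B_{r,s}(\rho\mid\rho)\gtrsim\frac{K_{r,s}(x\mid x)}{2}-t-L.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:soi}, $K(v_t)-K(v_t\mid x_r)\approx K(x_r)-K(x_r\mid v_t)\lesssim L$, which is~\eqref{eq:pin}. Relative to $B$, the point $x_s$ determines $\rho_s$, and $\rho_r$ determines $\gamma_r$. Describing $x_s$, $\rho_r$, and $x_r$ in turn thus gives
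\[
K^B(x_r)\lesssim K(x_s)+K^B(\rho_r\mid\rho_s)+K(x_r\mid x_s,\gamma_r),
\]
which is~\eqref{eq:oracle}. Lemma~\ref{lem:half} now gives~\eqref{eq:master} for $s\leq r$. For $s>r$ it is trivial, as $K_{r,s}(x\mid x)=O(1)$.
\end{proof}

\section{Kolmogorov Complexity Bound for Distances}

\begin{theorem}\label{thm:pinned}
Let $A\subseteq\N$, let $x,y\in\R^2$ be distinct, and let $\delta,\varepsilon\in(0,1)$. Suppose that either
\begin{itemize}
\item[(a)] $\dim^{A,x}(e_{y,x})>0$ and $\delta<\varepsilon$, or
\item[(b)] $\dim^{A,y}(e_{y,x})>0$ and $\delta<\frac{\varepsilon}{4}\dim^A(y)$.
\end{itemize}
Then for every sufficiently large $r$ such that $K_r^{A,y}(x)\geq K_r^A(x)-\delta r$, and for every $s\in\N$,
\begin{equation}\label{eq:pinned}
K^{A,y}_{r,s}\big(|x-y|\;\big|\;|x-y|\big)\geq\frac{K^A_{r,s}(x\mid x)}{2}-\varepsilon r.
\end{equation}
\end{theorem}

In~\cite[Theorem 3]{CCLLMS}, the condition that stands in place of (a) or (b) is $\delta<\frac{\varepsilon}{6}\dim^{A,y}(e_{y,x})$. To see that this is insufficient, let $A=\emptyset$, $y=(0,0)$, and $x=(\cos2\pi a,\sin2\pi a)$ with $a$ Martin-L\"of random. Then $\dim^y(e_{y,x})=1$ and $K_r^y(x)\approx K_r(x)\approx r$, so the printed hypotheses hold for large $r$ with $\varepsilon=1/4$ and $\delta=1/25$. But $|x-y|=1$, so for $s=0$ the left side of~\eqref{eq:pinned} is $O(1)$, while the right side is $r/4+O(\log r)$.

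If the oracle $y$ in the printed condition is changed to $x$, that condition implies (a). Alternative (b) keeps the oracle $y$, and it holds in the one place where~\cite{CCLLMS} applies the theorem.

\begin{proof}
Let $e=e_{y,x}$. We use Lemma~\ref{lem:oracle} with the circle $\gamma=(y,|x-y|)$ and the oracle $B=(A,y)$, so that $L\lesssim\delta r$. By~\eqref{eq:master}, it suffices to find $t$ such that $K(e_t\mid x_r)\geq\log^2r$ and $\varepsilon r-\delta r-t=\Omega(r)$.

In case (a), the choice $t=\lceil\sqrt r\,\rceil$ works, since
\[
K(e_t\mid x_r)\gtrsim K^x(e_t)\geq t\dim^x(e)-o(t).
\]

In case (b), let $t=\lfloor\varepsilon r/2\rfloor$. This is small enough, because $\dim(y)\leq2$ implies $\delta<\varepsilon/2$. Let $\ell$ be the line through $x$ and $y$. Its normal has positive dimension relative to $y$. By the estimate used in case (a), Lemma~\ref{lem:half} therefore applies to the point $y$ on $\ell$, with $(t,0,\lceil\sqrt t\,\rceil)$ in place of $(r,s,t)$. It gives $K(y_t\mid\ell_t)\leq K(y_t)/2+o(r)$. As $(x_r,e_t)$ determines $\ell_t$,
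\begin{align*}
K(e_t\mid x_r)&\gtrsim K(y_t\mid x_r)-K(y_t\mid\ell_t)\\
&\geq K(y_t)/2-\delta r-o(r)\tag{by \eqref{eq:pin}}\\
&\geq\left(\tfrac{\varepsilon}{4}\dim(y)-\delta\right)r-o(r),
\end{align*}
which exceeds $\log^2r$ for large $r$.
\end{proof}

The argument for (b) is a pointwise counterpart of Orponen's bound~\cite{Orponen19} of half the dimension for radial projections.

\section{Kolmogorov Complexity Bound for Orthogonal Projections}

The next theorem contains~\cite[Theorem 4]{CCLLMS}, which is the case $B=(A,e)$ and $\delta<\frac{\varepsilon}{4}\dim^A(e)$.

\begin{theorem}\label{thm:orth}
Let $A\subseteq\N$, $x\in\R^2$, and $e\in\Sphere^1$, and let $B$ be an oracle that computes $A$ and $e$. Let $\delta,\varepsilon\in(0,1)$ satisfy $\delta<\frac{\varepsilon}{2}\dim^A(e)$. Then for every sufficiently large $r$ such that $K_r^B(x)\geq K_r^A(x)-\delta r$, and for every $s\in\N$,
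\[
K^B_{r,s}(p_ex\mid p_ex)\geq\frac{K^A_{r,s}(x\mid x)}{2}-\varepsilon r.
\]
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:oracle} with the line $\gamma=(e,p_ex)$ and $t=\lfloor\varepsilon r/2\rfloor$. We have $L\lesssim\delta r$, so~\eqref{eq:pin} gives
\[
K(e_t\mid x_r)\geq\left(\tfrac{\varepsilon}{2}\dim(e)-\delta\right)r-o(r)\geq\log^2r
\]
for large $r$. Since $\dim(e)\leq1$, we also have $\delta<\varepsilon/2$, and the conclusion follows from~\eqref{eq:master}.
\end{proof}

\section{Hausdorff Dimension Bounds}

To pass from one half to three quarters, we exchange the roles of the point and the curve. The next lemma says that if a circle fails to predict the digits of $x$ just beyond precision $s$, then it must hold substantial information about the digits between precisions $s$ and $r$.

\begin{lemma}\label{lem:three}
Let $\gamma=(y,\rho)$ be a circle through $x$, and let $e=e_{y,x}$. Suppose that $s+t\leq r$ and $K(x_{s+t}\mid x_s,\gamma_r)\geq\log^2r$. Then, with $n=r-s-t$ and $m=\min\{s,n\}$,
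\[
K(x_r\mid x_s)-K(x_r\mid x_s,\gamma_r)\gtrsim\frac{K(e_n\mid x_r)+K(e_m\mid x_r)}{2}.
\]
\end{lemma}
\begin{proof}
We may assume that $r$ is large. Let $S$ be the set of $r$-dyadic points $z$ with $z_s=x_s$ and $\big||z-y_r|-\rho_r\big|<2^{2-r}$, and let $\pi(z)=z_{s+t}$. Apply Lemma~\ref{lem:copy} twice with $a=(x_s,\gamma_r)$, $b=x_r$, and $w=x_s$. First take $c=x_r$ to obtain a copy $z$, and then take $c=(x_r,z)$ to obtain a copy $z'$. By (iii), $x_r$ does not determine $z_{s+t}$, and $(x_r,z)$ does not determine $z'_{s+t}$. The points $x_r,z,z'$ are therefore at mutual distances at least $2^{-s-t}$.

Write $u(\theta)=(\cos\theta,\sin\theta)$. The three points are within $O(2^{-r})$ of $y+\rho u(\theta)$, $y+\rho u(\alpha)$, and $y+\rho u(\beta)$, respectively, where $u(\theta)=e$ and $\alpha,\beta=\theta+O(2^{-s})$. The chord $u(\alpha)-u(\beta)$ is orthogonal to $u(\frac{\alpha+\beta}{2})$, so
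\[
\frac{z-z'}{|z-z'|}\cdot u\Big(\frac{\alpha+\beta}{2}\Big)=O(2^{-n}).
\]
Thus from $z$ and $z'$ we can compute $\frac{\alpha+\beta}{2}$, modulo a half turn, with error $O(2^{-n})$. The same holds for the other two pairs of points. Since $\frac{\theta+\alpha}{2}$ and $\frac{\theta+\beta}{2}$ are within $O(2^{-s})$ of $\theta$,
\begin{equation}\label{eq:two}
\text{each of $(x_r,z)$ and $(x_r,z')$ determines $e_m$.}
\end{equation}
Since $\theta=\frac{\theta+\alpha}{2}+\frac{\theta+\beta}{2}-\frac{\alpha+\beta}{2}$,
\begin{equation}\label{eq:three}
(x_r,z,z')\text{ determines }e_n.
\end{equation}
The pair $(x_r,\gamma_r)$ also determines $e_n$. Therefore,
\begin{align*}
K(e_n\mid x_r)+2K(x_r\mid x_s,\gamma_r)
&\lesssim K(e_n\mid x_r)+K(z,z'\mid x_r,\gamma_r)\tag{by (ii)}\\
&\lesssim K(e_n\mid x_r)+K(z,z'\mid x_r,e_n)\\
&\approx K(z,z'\mid x_r)\tag{by \eqref{eq:three}}\\
&\lesssim K(z\mid x_r)+K(z'\mid x_r,e_m)\tag{by \eqref{eq:two}}\\
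&\approx K(z\mid x_r)+K(z'\mid x_r)-K(e_m\mid x_r)\tag{by \eqref{eq:two}}\\
&\lesssim2K(x_r\mid x_s)-K(e_m\mid x_r),\tag{by (i)}
\end{align*}
where we have used~\eqref{eq:soi} throughout.
\end{proof}

The following effective bound contains~\cite[Theorem 11]{CCLLMS}, with the names of $x$ and $y$ exchanged. Condition (C2) of that theorem is not needed. As in~\cite{CCLLMS}, we use the bound of one half at low precisions and distinguish precisions below and above $r/2$.

\begin{theorem}\label{thm:effective}
Let $A\subseteq\N$ and $\sigma>0$, let $x,y\in\R^2$ be distinct, and let $e=e_{y,x}$. Suppose that
\begin{itemize}
\item[(H1)] $\dim^A(x)\geq\sigma$,
\item[(H2)] $K^A_{j,r}(e\mid x)\geq\sigma j-O(\log r)$ for all large $r$ and all $j\leq r$, and
\item[(H3)] $K_r^{A,y}(x)\geq K_r^A(x)-O(\log r)$ for all large $r$.
\end{itemize}
Then $\dim^{A,y}(|x-y|)\geq3\sigma/4$.
\end{theorem}
\begin{proof}
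Let $\gamma=(y,|x-y|)$, let $r$ be large, and let $t=\lceil\sqrt r\,\rceil$. For $s\leq r$, put
\[
h(s)=K(x_s\mid\gamma_r)\quad\text{and}\quad I(s)=K(x_s)-h(s).
\]
By (H3) and the case $s=0$ of~\eqref{eq:oracle}, we have $K^y_r(|x-y|)\gtrsim I(r)$. It therefore suffices to prove that $I(r)\geq3\sigma r/4-o(r)$. All error terms below are uniform in $s$.

For large $s$, (H2) lets us apply Lemma~\ref{lem:half} with $(s,0,\lceil\sqrt s\,\rceil)$ in place of $(r,s,t)$. As $\gamma_r$ determines $\gamma_s$, this gives $h(s)\leq K(x_s)/2+o(r)$, a bound that is trivial for bounded $s$. Hence
\begin{equation}\label{eq:halfprofile}
I(s)\geq h(s)-o(r)\qquad\text{for all }s\leq r.
\end{equation}

Call $s$ \emph{branching} if $s+t\leq r$ and $K(x_{s+t}\mid x_s,\gamma_r)\geq\log^2r$. In Lemma~\ref{lem:three}, the left side is $I(r)-I(s)+O(\log r)$, and $(n+m)/2\geq\min\{r/2,r-s\}-t$. By (H2), every branching $s$ thus satisfies
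\begin{equation}\label{eq:gain}
I(r)\geq I(s)+\sigma\min\{r/2,\,r-s\}-o(r).
\end{equation}
On the other hand, if $s_1<s_2\leq r$ and no precision strictly between them is branching, then
\begin{equation}\label{eq:flat}
h(s_2)\leq h(s_1)+o(r).
\end{equation}
To see this, go from $s_1$ to $s_2$ in steps of length $t$, the last possibly shorter. The first and last steps increase $h$ by $O(t)$, and each of the at most $\sqrt r$ others increases it by $O(\log^2r)$.

Let $s_2$ be the least branching precision that is at least $r/2$, or let $s_2=r$ if there is none. In either case~\eqref{eq:gain} holds at $s_2$, and (H1) gives $K(x_{s_2})\geq\sigma s_2-o(r)$. So
\begin{equation}\label{eq:first}
I(r)\geq\sigma r-h(s_2)-o(r).
\end{equation}
If no precision below $r/2$ is branching, then $h(s_2)=o(r)$ by~\eqref{eq:flat} with $s_1=0$, and we are done. Otherwise let $s_1$ be the greatest such precision. By~\eqref{eq:gain}, \eqref{eq:halfprofile}, and~\eqref{eq:flat},
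\begin{equation}\label{eq:second}
I(r)\geq I(s_1)+\frac{\sigma r}{2}-o(r)\geq h(s_2)+\frac{\sigma r}{2}-o(r).
\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} gives $2I(r)\geq3\sigma r/2-o(r)$.
\end{proof}

To find points that satisfy (H2), we use the following result. It is the case of two equal measures in~\cite[Corollary 2.21]{OSW24}, in the formulation of~\cite[Theorem 2.2]{CsoStu25}. A measure is \emph{$\tau$-Frostman} if every ball of radius $\lambda$ has mass $O(\lambda^\tau)$.

\begin{lemma}[Orponen, Shmerkin, and Wang~\cite{OSW24}]\label{lem:osw}
Let $0<\sigma<\tau\leq1$, and let $\mu$ be a compactly supported $\tau$-Frostman probability measure on $\R^2$ that gives no line full mass. There is a Borel set $G\subseteq\R^2\times\R^2$ with $(\mu\times\mu)(G)>0$, and a constant $C$, such that
\[
\mu\{y\in R\mid(x,y)\in G\}\leq C\lambda^\sigma
\]
for all $x\in\R^2$, all $\lambda>0$, and all rectangles $R$ of width $\lambda$ that contain $x$.
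\end{lemma}

We can now prove~\cite[Theorem 12]{CCLLMS}. The choice of points follows~\cite{FieStu24,CsoStu25}, and we include the details.

\begin{theorem}\label{thm:pinnedclassical}
If $E\subseteq\R^2$ is a nonempty analytic set with $\dimH E\leq1$, then
\[
\sup_{y\in E}\dimH(\Delta_yE)\geq\frac34\dimH E.
\]
\end{theorem}
\begin{proof}
We may assume $\dimH E>0$. Let $0<\sigma<\tau<\dimH E$. By Frostman's lemma for analytic sets~\cite[Appendix B]{BisPer17}, there is a $\tau$-Frostman probability measure $\mu$ with compact support $F\subseteq E$. If $F$ lies on a line, then for any $y\in F$ it is covered by two isometric copies of $\Delta_yF$, so $\dimH(\Delta_yE)\geq\tau>3\sigma/4$.

Otherwise, take $G$ from Lemma~\ref{lem:osw}. Let $A$ be an oracle that computes the mass of each dyadic square and decides which of these squares meet $F$. Write $\mu_r(x)$ for the mass of the dyadic square of side $2^{-r}$ containing $x$. Each of the following Borel conditions on distinct $x,y\in F$ has $(\mu\times\mu)$-probability $O(r^{-2})$.
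\begin{enumerate}
\item $K^A(x_r)<\sigma r$. This confines $x$ to at most $2^{\sigma r}$ squares, each of mass $O(2^{-\tau r})$.
\item $(x,y)\in G$ and $K^{A,x}((e_{y,x})_r)<\sigma r-2\log r$. For fixed $x$, this confines $y$ to at most $2^{\sigma r}r^{-2}$ rectangles of width $O(2^{-r})$ containing $x$, and Lemma~\ref{lem:osw} applies to each.
\item $K^{A,y}(x_r)<-\log\mu_r(x)-2\log r$. For fixed $y$, each square concerned has mass less than $r^{-2}2^{-K^{A,y}(x_r)}$, and we sum using Kraft's inequality.
\end{enumerate}
Since $\mu$ has no atoms, the Borel--Cantelli lemma gives distinct $x,y\in F$ with $(x,y)\in G$ for which all three conditions fail for all large $r$.

The failure of the first two gives (H1) and (H2). The failure of the third gives (H3), because $K^A(x_r)\lesssim-\log\mu_r(x)$. This last bound is trivial if $\mu_r(x)\leq2^{-2r}$. Otherwise it follows from~\eqref{eq:enum}, since the squares of mass greater than $2^{-k}$ can be enumerated and number fewer than $2^k$.

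Finally, $(A,y)$ computes $\Delta_yF$ in the Hausdorff metric, so it is a Hausdorff oracle for that set. Theorem~\ref{thm:effective} gives
\[
\dimH(\Delta_yE)\geq\dimH(\Delta_yF)\geq\dim^{A,y}(|x-y|)\geq\frac{3\sigma}{4}.
\]
Now let $\sigma$ increase to $\dimH E$.
\end{proof}

We finish by deducing~\cite[Theorem 13]{CCLLMS} from Theorem~\ref{thm:orth}, along the same lines as that paper.

\begin{theorem}\label{thm:orthclassical}
If $E\subseteq\R^2$ has an optimal Hausdorff oracle, then
\[
\dimH\left\{e\in\Sphere^1\;\middle|\;\dimH(p_eE)<\frac{\dimH E}{2}\right\}=0.
\]
\end{theorem}
\begin{proof}
Let $A$ be an optimal Hausdorff oracle for $E$. By~\eqref{eq:psp}, the directions with $\dim^A(e)=0$ form a set of Hausdorff dimension zero. Fix any other direction $e$, and let $B$ be the join of $A$, $e$, and a Hausdorff oracle for $p_eE$. Given $\varepsilon\in(0,1)$ and $0<\delta<\frac{\varepsilon}{2}\dim^A(e)$, optimality provides $x\in E$ with $\dim^A(x)\geq\dimH E-\delta$ and $K_r^B(x)\geq K_r^A(x)-\delta r$ for all large $r$. By Theorem~\ref{thm:orth} with $s=0$,
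\[
\dimH(p_eE)\geq\dim^B(p_ex)\geq\frac{\dim^A(x)}{2}-\varepsilon\geq\frac{\dimH E}{2}-2\varepsilon.
\]
As $\varepsilon$ was arbitrary, $\dimH(p_eE)\geq\frac12\dimH E$.
\end{proof}

\end{document}
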